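# A short proof of the phase transition for rare moderate departures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kipnis showed that global testing with rare log-chisquared P-values has a phase transition. Below an explicit curve all tests are powerless, and above it higher criticism and the Berk–Jones test are powerful. We give a short proof using only the Cauchy–Schwarz and Markov inequalities. Below the curve, we take the second moment of the reversed likelihood ratio, which needs no truncation. Above it, one pointwise inequality treats both tests at once. Three hypotheses of the original statements need correction, and we give counterexamples showing why.

## 1. The theorem

Fix $\beta\in(1/2,1)$, $\rho>0$ and $\sigma>0$. Let $\varepsilon=n^{-\beta}$ with $n\ge4$, so that $\varepsilon\le1/2$. We observe independent P-values $p_1,\dots,p_n\in(0,1]$ and test

$$P_0=\bigotimes_{i=1}^n E_i\quad\text{against}\quad P_1=\bigotimes_{i=1}^n G_i,\qquad G_i=(1-\varepsilon)E_i+\varepsilon Q_i .$$

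All laws may depend on $n$. Every $o(1)$ is deterministic and uniform in $i$, and "w.h.p." means with probability tending to one. A statistic is *powerful* if, for some thresholds, the sum of its two error probabilities tends to $0$. It is *powerless* if that sum tends to $1$ for all thresholds.

Put $\alpha(q)=(\sqrt q-\sqrt\rho)_+^2/\sigma^2$. The *rare moderate departures* model of Kipnis [9] consists of two tail conditions:

$$E_i(p\le n^{-q})=n^{-q+o(1)}\quad\text{for each }q>0,\tag{E}$$

$$Q_i(p\le n^{-q})=n^{-\alpha(q)+o(1)}\quad\text{for each }q>\rho.\tag{Q}$$

By monotonicity, and since $\alpha(q)\to0$ as $q\downarrow\rho$, (Q) then holds for all $q>0$. The boundary is

$$\rho^*=\begin{cases}(2-\sigma^2)(\beta-\frac12),&\beta<1-\sigma^2/4,\\ (1-\sigma\sqrt{1-\beta})_+^2,&\text{otherwise.}\end{cases}$$

We also set

$$c=\max_{0\le y\le1}\{y-2\alpha(y)\},\qquad \Delta=\frac{1+c}{2}-\beta .$$

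**The statistics.** Let $p_{(1)}\le\dots\le p_{(n)}$ be the ordered P-values. Write

$$N(u)=\#\{i:p_i\le u\},\qquad m(u)=\mathbb E_0N(u),\qquad B_k(u)=P_0(p_{(k)}\le u),$$

and define

$$H_k=\frac{k-np_{(k)}}{\sqrt{np_{(k)}(1-p_{(k)})}},\qquad Z_k=\frac{k-m(p_{(k)})}{\sqrt{1+m(p_{(k)})}},\qquad \pi_k=B_k(p_{(k)}).$$

We take $H_k=-\infty$ if $p_{(k)}=1$. *Higher criticism* is $\mathrm{HC}=\max_{k\le\gamma_0n}H_k$, for a fixed $\gamma_0\in(0,1)$. For uniform nulls, $B_k$ is the $\mathrm{Beta}(k,n-k+1)$ distribution function, and the *Berk–Jones statistic* [2] is $M_n=\min_k\min(\pi_k,1-\pi_k)$.

**Side conditions.** The lower bound needs either one of the following.

- **(L)** The likelihood ratio $L_i=dQ_i/dE_i$ exists, and $\int_{p\ge1/n}L_i\,dQ_i\le n^{c+o(1)}$.
- **(D)** The variable $X=-2\log p$ has densities $f_i$ under $Q_i$ and $g_i$ under $E_i$. Uniformly for $x=2y\log n$ with $0<y\le1$, they satisfy $f_i(x)\le x^{-1/2}n^{-\alpha(y)+o(1)}$ and $g_i(x)\ge n^{-y-o(1)}$.

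For higher criticism we use two conditions, uniformly for $1/n\le u\le1$. Both are trivial for uniform nulls.

- **(C+)** $m(u)\le nu+n^{o(1)}\sqrt{nu}$.
- **(C−)** $m(u)\ge nu-n^{o(1)}\sqrt{nu}$.

**Theorem.** *Assume (E) and (Q).*

**(a)** *If $\rho<\rho^*$ and (L) or (D) holds, then all tests are powerless. Indeed, uniformly over tests $0\le\varphi\le1$,*
$$|\mathbb E_0\varphi-\mathbb E_1\varphi|\le n^{\Delta/2+o(1)}\to0 .$$

**(b)** *If $\rho>\rho^*$, then:*

1. *$\max_kZ_k$ is powerful;*
2. *$1/M_n$ is powerful when the nulls are uniform;*
3. *$\mathrm{HC}$ is powerful when (C+) and (C−) hold.*

Part (a) is Theorem 1 and Corollary 1 of [9], part (b2) is its Theorem 3, and part (b3) is its Theorem 2. All references are to the arXiv version. Its results on suboptimal tests are separate and are not treated here.

There are three corrections. Condition (L) must hold for every $i$, and (D) must hold uniformly in $y$; this is also how the proofs in [9] use them. In addition, Theorem 2 of [9] omits (C−) and is false without it. Section 6 gives the counterexamples and determines what survives without (C−).

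## 2. Earlier proofs and what is new

The boundary is due to Ingster [8] for normal means with $\sigma=1$, and to Cai, Jeng and Jin [3] for general $\sigma$. Donoho and Jin [7] proved that higher criticism attains Ingster's boundary. Moscovich, Nadler and Spiegelman [12] did so for $M_n$.

**Lower bounds** have two standard proofs.

- Ingster's method truncates $dP_1/dP_0$ and estimates two moments of the truncated product. See [1, Lemma A.1]. This is the route of [9], which adds a Laplace principle for its corollary.
- The shortest route I know is that of Cai and Wu [4], extended by Ditzhaus and Janssen [6] and Kotekal [10]. It compares total variation with Hellinger distance, tensorizes, and estimates $(\sqrt{1+\varepsilon(L-1)}-1)^2$ in its linear and quadratic regimes. Part (a), apart from the rate, can be deduced from the criterion in [6, Theorem 2.1].

**Upper bounds** usually treat each statistic separately under each hypothesis. In [7] and [12] the null behaviour comes from limit theorems for the standardized empirical process. The Berk–Jones proof in [9] imports the null limit law of $M_n$ and a normal approximation to beta densities.

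**What is new** is the proof, which rests on two observations.

1. *Reverse the likelihood ratio.* The ratio $dE_i/dG_i$ is an affine function of the posterior probability that coordinate $i$ is non-null. It is therefore bounded, and the plain second moment method works. No truncated product, Hellinger inequality, square-root estimate or Laplace principle is needed.
2. *Let each statistic supply half of the other's proof.* We have $\pi_k\le e^{1-Z_k}$ pointwise. Under the null no $\pi_k$ is very small, by a union bound. Under the alternative some $Z_k$ is large, by Chebyshev's inequality. The pointwise bound transfers each fact to the other statistic. No limit theorem, discretization or beta approximation is needed.

The ingredients are classical. Chi-squared divergences with a mixture in the denominator appear in Le Cam's work [11]. Counting P-values below one well-chosen level is the argument of [7]. Union bounds are used to calibrate Berk–Jones-type tests in [5, 13]. I have not seen the phase transition proved by observations 1 and 2, nor the corrections of Section 6.

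Sections 3–5 are the complete proof. They use no result from the papers cited.

## 3. The sign of Δ

We check that **$\Delta$ has the sign of $\rho-\rho^*$**.

If $\rho\ge1$, then $\Delta=1-\beta>0$ and $\rho>\rho^*$. If $\rho<1$, then $c$ is the maximum of $u^2-2(u-\sqrt\rho)^2/\sigma^2$ on $[\sqrt\rho,1]$. The derivative has the sign of $2\sqrt\rho-(2-\sigma^2)u$, which is positive at $u=\sqrt\rho$. Hence

$$\frac{1+c}{2}=\begin{cases}\frac12+\rho/(2-\sigma^2),&2\sqrt\rho<2-\sigma^2,\\ 1-(1-\sqrt\rho)^2/\sigma^2,&\text{otherwise.}\end{cases}$$

This is continuous and strictly increasing in $\rho\in(0,1)$. If $\rho^*>0$, it equals $\beta$ at $\rho=\rho^*$. If $\rho^*=0$, it exceeds $\beta$ throughout.

## 4. Below the boundary

**Lemma 1.** *Let $A$ be a measurable set on which each $Q_i$ has a density $L_i$ with respect to $E_i$. Every test $0\le\varphi\le1$ satisfies*

$$(\mathbb E_0\varphi-\mathbb E_1\varphi)^2\le e^V-1,\qquad V=\sum_{i=1}^n\Big(4\varepsilon\,Q_i(A^c)+8\varepsilon^2\int_AL_i\,dQ_i\Big).$$

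*Proof.* Let $w_i=\varepsilon\,dQ_i/dG_i$. Then $0\le w_i\le1$, and on $A$ we have $w_i=\varepsilon L_i/(1-\varepsilon+\varepsilon L_i)\le2\varepsilon L_i$. Under $G_i$, the ratio $r_i=dE_i/dG_i=(1-w_i)/(1-\varepsilon)$ has mean $1$ and

$$\operatorname{Var}r_i\le4\int w_i^2\,dG_i=4\varepsilon\int w_i\,dQ_i\le4\varepsilon\,Q_i(A^c)+8\varepsilon^2\int_AL_i\,dQ_i .$$

Put $R=dP_0/dP_1=\prod_ir_i(p_i)$. By Cauchy–Schwarz and independence,

$$(\mathbb E_0\varphi-\mathbb E_1\varphi)^2=\big(\mathbb E_1[(R-1)\varphi]\big)^2\le\mathbb E_1R^2-1=\prod_i(1+\operatorname{Var}r_i)-1\le e^V-1.\qquad\square$$

**Proof of (a).** Here $\Delta<0$, so it suffices to show $V\le n^{\Delta+o(1)}$. The definitions of $c$ and $\Delta$ give

$$1-\beta-\alpha(1)\le\Delta,\qquad 1-2\beta+c=2\Delta .$$

Under (L), take $A=\{p\ge1/n\}$. By (Q) at $q=1$,

$$V\le n^{1-\beta-\alpha(1)+o(1)}+n^{1-2\beta+c+o(1)}\le n^{\Delta+o(1)}.\tag{1}$$

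Under (D), take $A=\{n^{-2}\le X\le2\log n\}$. The additional excluded set has mass $Q_i(X<n^{-2})\le n^{-1+o(1)}$. It adds at most $n^{-\beta+o(1)}\le n^{\Delta+o(1)}$ to $V$. Also

$$\int_AL_i\,dQ_i=\int_{n^{-2}}^{2\log n}\frac{f_i^2}{g_i}\,dx\le n^{c+o(1)}\int_{n^{-2}}^{2\log n}\frac{dx}{x}=n^{c+o(1)} .$$

So $V\le n^{\Delta+o(1)}$ follows as in (1). $\square$

## 5. Above the boundary

**Lemma 2.** *For any product law $P_0$, we have $\pi_k\le e^{1-Z_k}$ for every sample and every $k$. With $P_0$-probability at least $1-1/n$,*

$$\max_kZ_k\le1+2\log n.\tag{2}$$

*Proof.* Fix $u$ and let $\lambda=(1+m(u))^{-1/2}\le1$. Since $N(u)$ is a sum of independent indicators and $e^\lambda-1\le\lambda+\lambda^2$, Markov's inequality gives

$$B_k(u)=P_0(N(u)\ge k)\le e^{-\lambda k+(e^\lambda-1)m(u)}\le e^{1-\lambda(k-m(u))}.$$

Setting $u=p_{(k)}$ gives the first claim. Next, $\pi_k$ is a distribution function evaluated at its own random variable, so $P_0(\pi_k\le a)\le a$. With probability at least $1-1/n$, therefore, every $\pi_k$ exceeds $n^{-2}$. This gives (2). $\square$

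**Proof of (b1).** Now $\Delta>0$. Let $q$ attain the maximum defining $c$. Since $\alpha$ vanishes near $0$, we have $q\in(0,1]$. Put

$$t=n^{-q},\qquad s=\sqrt{nt}\ge1,\qquad K=N(t).$$

By (E), $m(t)=s^2n^{o(1)}$. Since $s\le\sqrt n$ and $\beta>1/2$, this gives $\varepsilon m(t)=o(s)$. By (Q) and the identity $1-\beta-\alpha(q)=\frac{1-q}2+\Delta$,

$$d:=\mathbb E_1K-m(t)=\varepsilon\sum_iQ_i(p\le t)-\varepsilon m(t)=s\,n^{\Delta+o(1)} .$$

Thus $\operatorname{Var}_1K\le m(t)+d=o(d^2)$. By Chebyshev's inequality, w.h.p. under $P_1$,

$$m(t)+d/2\le K\le m(t)+2d=o(n).\tag{3}$$

On this event $K\ge1$ and $p_{(K)}\le t$, so

$$Z_K\ge\frac{d/2}{\sqrt{1+m(t)}}=n^{\Delta+o(1)}.\tag{4}$$

By (2) and (4), the threshold $1+2\log n$ separates the hypotheses. $\square$

**Proof of (b2).** Under uniform nulls each $\pi_k$ is uniform, so $P_0(M_n\le n^{-2})\le2/n$. Under $P_1$, Lemma 2 and (4) give $M_n\le\pi_K\le e^{1-Z_K}<n^{-2}$ w.h.p. $\square$

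**Proof of (b3).** It remains only to change the normalization from $Z_k$ to $H_k$.

Under $P_1$, (3) and (C−) give w.h.p. $K\le\gamma_0n$ and $K-nt\ge s\,n^{\Delta+o(1)}$. Since $p_{(K)}\le t$,

$$\mathrm{HC}\ge H_K\ge(K-nt)/s\ge n^{\Delta+o(1)} .$$

Under $P_0$, work on the event (2). Write $u=p_{(k)}$ and $v=\max(1,nu)$. By (C+), $m(u)\le m(v/n)\le v+n^{o(1)}\sqrt v$. As $v-nu\le1$, we get uniformly in $k$

$$k-nu\le m(u)-nu+(1+2\log n)\sqrt{1+m(u)}\le n^{o(1)}\sqrt v .$$

If $k\le\gamma_0n$ and $H_k>0$, then $1-u>1-\gamma_0$. Hence

$$\mathrm{HC}\le n^{o(1)}\max\{1,(np_{(1)})^{-1/2}\}.$$

For each fixed $\eta>0$, (E) gives $P_0(np_{(1)}\le n^{-\eta})\le n^{-\eta+o(1)}$. Therefore

$$\mathrm{HC}\le n^\eta\quad\text{w.h.p. under }P_0.\tag{5}$$

The threshold $n^{\Delta/2}$ separates the hypotheses. $\square$

This completes the proof of the theorem.

## 6. Comparison with the printed hypotheses

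This section is not needed for the proof. It checks that the statements of [9] are covered and justifies the three corrections.

### 6.1 Theorem 1 and Corollary 1 of [9]

With the misprinted arguments in its definition of $\alpha^*$ corrected, Theorem 1 of [9] assumes, among other things, that

$$\int_{p\ge n^{-q}}L_i\,dQ_i\le n^{-\alpha^*(q)+o(1)},\qquad \alpha^*(q)=\min_{\rho\le y\le q}\{2\alpha(y)-y\},\tag{6}$$

for all $q\in(\rho,1+\gamma)$ and some $\gamma>0$. Since $\rho<\rho^*<1$ and $-\alpha^*(1)=c$, condition (L) is just the case $q=1$. We use no other case, and the proof of (a) does not use (E).

Corollary 1 of [9] compares $f_i$ with the density of $\chi^2(\rho,\sigma)$, the law of $(\sqrt{2\rho\log n}+\sigma W)^2$ for standard normal $W$. It compares $g_i$ with $e^{-x/2}/2$. Both ratios are assumed to be $n^{o(1)}$ at $x=2y\log n$. At this point the first reference density is at most $(2\pi\sigma^2x)^{-1/2}n^{-\alpha(y)}$, and the second equals $n^{-y}/2$. So (D) follows when the comparisons are uniform in $0<y\le1$, as the proof of Lemma 3 in [9] takes them to be.

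As printed, however, the comparisons are required only at each fixed $y$. Also, (6) is printed with a maximum over $i$ of a negative logarithm, which constrains only one coordinate. Neither literal reading suffices.

**Example.** Take uniform nulls. Under $Q_i$, let

$$X\sim\tfrac12\chi^2(\rho,\sigma)+\tfrac12\,\mathrm{Unif}[1,1+n^{-2}].$$

Then (Q) holds, and at each fixed $y>0$ the density ratio to $\chi^2(\rho,\sigma)$ is eventually $1/2$. Reject when some $X_i$ lies in $[1,1+n^{-2}]$. For every $\rho>0$, this test has size at most $1/n$ and power at least $1-(1-\varepsilon/2)^n\to1$. This refutes the pointwise reading of the corollary.

Now replace $Q_1$ alone by the law $Q^\circ$ defined by

$$Q^\circ(p\le n^{-q})=n^{-\alpha(q)}\qquad(q\ge0).$$

The same test still works. But (6) holds for $i=1$, because its left side is $\log n\int_\rho^q\alpha'(y)^2n^{y-2\alpha(y)}\,dy$ and $0\le\alpha'\le\sigma^{-2}$. This refutes the one-coordinate reading of the theorem.

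### 6.2 Theorem 2 of [9]

The printed side condition reads $E_i(p\le u)\ge u+\sqrt{u/n}$ for all $u\in[1/n,1)$. No law satisfies it, since the right side exceeds $1$ near $u=1$. The accompanying text says that all super-uniform nulls satisfy it, so the reverse inequality is intended. That inequality implies (C+) but not (C−).

Conservative P-values are known to cost power [14]. Here they move the boundary. Put

$$\kappa=\max_{0\le q\le1}\{q-\alpha(q)\}.$$

**Proposition.** *If $\kappa>\beta$, then $\mathrm{HC}$ is powerful under (E), (Q) and (C+) alone. If $\kappa<\beta$, there is a model with super-uniform nulls, satisfying (E) and (Q), in which $\mathrm{HC}$ is powerless.*

For example, $\sigma=1$, $\rho=1/9$ and $\beta=3/5$ give $\rho>\rho^*=1/10$ but $\kappa=5/9<\beta$. So (C−) cannot be dropped from (b3). By (b1), standardizing with the true null mean $m$ restores the full boundary without any side condition.

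*Proof.* Suppose $\kappa>\beta$. Let $q>0$ attain $\kappa$, and put $t=n^{-q}$ and $K=N(t)$. Then $\mathbb E_1K=nt\cdot n^{\kappa-\beta+o(1)}$, which tends to infinity and is $o(n)$. By Chebyshev's inequality, $K$ is w.h.p. within a factor $2$ of this mean. Hence w.h.p. under $P_1$,

$$\mathrm{HC}\ge(K-nt)/\sqrt{nt}\ge n^{\kappa-\beta+o(1)}.$$

The null bound (5) did not use (C−), so $\mathrm{HC}$ is powerful.

Suppose $\kappa<\beta$. Let $E_i(p\le u)=u/2$ for $u<1$, with the remaining mass at $1$, and let $Q_i=Q^\circ$. Then

$$\varepsilon\,Q^\circ(p\le u)\le n^{\kappa-\beta}u\qquad(1/n\le u\le1).\tag{7}$$

For large $n$, under either hypothesis, the mean of $N(u)$ is therefore at most $2nu/3$ on $[1/n,1)$. Apply Lemma 2 to each hypothesis with its own mean function. Under either one, w.h.p. every $u=p_{(k)}$ in $[1/n,1)$ satisfies

$$k-nu\le-nu/3+(1+2\log n)\sqrt{1+nu}.$$

Put $\tau=(\log n)^4/n$. It follows that $H_k\le-(\log n)^2/4$ whenever $p_{(k)}>\tau$. On the other hand, $np_{(1)}\le\log n$ w.h.p., and then $H_1\ge-\sqrt{2\log n}$. So under both hypotheses, $\mathrm{HC}$ w.h.p. equals

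$$\max\{H_k:k\le\gamma_0n,\ p_{(k)}\le\tau\},$$

which depends only on the P-values in $(0,\tau]$.

Couple the hypotheses by replacing each null P-value, independently with probability $\varepsilon$, by a draw from $Q^\circ$. By (7), the probability that this removes or inserts a point of $(0,\tau]$ is at most

$$n\varepsilon\big(\tau+Q^\circ(p\le\tau)\big)\le(\varepsilon+n^{\kappa-\beta})(\log n)^4\to0 .$$

The two values of $\mathrm{HC}$ thus agree w.h.p., so $\mathrm{HC}$ is powerless. $\square$
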